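\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\del}{\partial}
\newcommand{\bdel}{\bar\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cJ}{{\cal J}}

\begin{document}

\title{The Complete Spectrum of Generally Covariant\\ Local Operators in Two-Dimensional Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the ghost-free, generally covariant local operators of two-dimensional quantum gravity in the David--Distler--Kawai formulation. Every scalar polynomial in the curvature, its covariant derivatives and the matter fields has a background independent quantum version, which we give in closed form to all orders. There are no other such operators on the semiclassical branch. We obtain their scaling dimensions and multiplicities. This extends the result of Nishimura, Tamura and Tsuchiya for powers of $R$, and covers the operators such as $R\triangle R$ whose renormalizability they left open. For minimal matter, every operator beyond the dressed primaries is shown to be a field redefinition plus a BRST-trivial term. The existence theorem is extended to conformal-mode gravity in every even dimension, on arbitrary curved backgrounds.
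\end{abstract}

\section{Introduction}

Two-dimensional quantum gravity with minimal conformal matter can be solved as a matrix model \cite{DGZ} and as Liouville theory \cite{KPZ,DDK}. Each solution comes with a list of scaling operators. Only finitely many of these, the dressed primary fields, have an evident meaning in terms of the metric and the matter. The remaining BRST classes of Liouville theory have nonstandard ghost number \cite{LZ}. The classical theory, in contrast, has infinitely many covariant local operators, and one would like to know what becomes of them after quantization.

Nishimura, Tamura and Tsuchiya \cite{NTT} studied the product of a matter primary of weight $h$ with $R^n$, using the $(2+\epsilon)$-dimensional formalism of ref.~\cite{KKN}. They found the KPZ formula with $h$ replaced by $h+n$. Most of these dimensions are irrational, and they proposed that the operators form a new series. They pointed out that their argument fails for operators such as $\int\sqrt g\,R\triangle R$, so that even renormalizability remained open. They also noted the lack of an unambiguous definition of such composite operators in Liouville theory.

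The later work known to us also concerns exponentials and powers of $R$. Gravity with a finite $R^2$ coupling, analysed in ref.~\cite{KN}, was treated in $2+\epsilon$ dimensions in ref.~\cite{NTT2}. The KPZ relation has been rederived from the functional renormalization group \cite{CD} and from a physical cutoff \cite{CIM}. In the four-dimensional conformal-mode theory, Antoniadis, Mazur and Mottola \cite{AMM} gave the exponents of $R^n$ and the general scaling relation. Hamada \cite{Hamada} constructed the operators $R^n$ of that theory explicitly on a flat background, which is the closest construction to ours. A scaling relation uses only constant Weyl transformations. It does not show that an operator invariant under all local ones exists, and this is the problem we solve.

We construct all the covariant local operators in two dimensions, with any number of covariant derivatives and matter descendants (Theorem 1). We count their integrals (Theorem 2) and show that those containing curvature are redundant (Theorem 3). We then construct the quantum version of every scalar curvature invariant in every even dimension (Theorem 4).

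Section 2 reduces general covariance to an algebraic condition, and Section 3 solves it. Section 4 compares the outcome with the matrix model. Section 5 treats higher dimensions, and Section 6 discusses the scope of the results. The proofs are collected in three appendices.

\section{Formalism of covariant operators in the conformal gauge}

Following ref.~\cite{DDK}, we write $g=e^{2\phi/Q}\hat g$ and use the action
\begin{equation}
S=\frac1{4\pi}\int d^2x\sqrt{\hat g}\,\big(\hat g^{\mu\nu}\del_\mu\phi\,\del_\nu\phi+Q\hat R\phi\big),
\qquad Q=\sqrt{\frac{25-c}{6}},
\label{action}
\end{equation}
where $c<25$ is the matter central charge. The cosmological term is treated as an inserted operator, as in ref.~\cite{NTT}. Thus $\phi$ is Gaussian, with $\langle\phi(z)\phi(z')\rangle\sim-\log|z-z'|$. An operator is \emph{generally covariant} if it is a scalar density and is invariant under
\begin{equation}
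\hat g\to e^{2\sigma}\hat g,\qquad \phi\to\phi-Q\sigma
\label{weyl}
\end{equation}
for every function $\sigma$. We impose this off shell, that is, for an arbitrary smooth background value of $\phi$. This matters because the field equation of (\ref{action}) is $R=0$.

In a chart with $\hat g=e^{2\omega}dz\,d\bar z$, the field $X=\phi+Q\omega$ is invariant under (\ref{weyl}), and
\begin{equation}
R=-\frac8Q\,e^{-2X/Q}E,\qquad E=\del\bdel X .
\end{equation}
Expand $X=\sum x_{kl}z^k\bar z^l$ about the insertion point, and write $x_k=x_{k0}$, $\bar x_k=x_{0k}$ and $\del_k=\del/\del x_{k}$. We give $x_{kl}$ the weights $(k,l)$.

Let $M$ be the space of local matter fields. We assume that it has a basis of states with real weights $(h,\bar h)$, finitely many of which have $h+\bar h$ below any bound. Pure gravity is the case $M=\mathbb C$. Define
\begin{equation}
P=\mathbb C[x_k,\bar x_k:k\ge1],\quad
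W=\mathbb C[x_{kl}:k,l\ge1]\otimes M,\quad
\cA_\alpha=P\otimes W\,e^{2\alpha x_0}.
\end{equation}
Each $A\in\cA_\alpha$ defines a finite operator by point splitting,
\begin{equation}
\no{A}_z=\exp\Big(\frac12\iint\log|z-z'|\,\frac{\delta}{\delta X(z)}\frac{\delta}{\delta X(z')}\Big)A ,
\label{normal}
\end{equation}
with the matter fields taken in the flat frame of $z$.

A \emph{local operator of momentum $\alpha$} is given in every chart by one and the same finite sum $\sum_if_i\no{A_i}_z$, where the $f_i$ are functions of $\omega$ and its derivatives. This class includes point splitting with the geodesic distance of $\hat g$, together with arbitrary local counterterms \cite{Pol}.

Choose the $A_i$ linearly independent. The transformation (\ref{weyl}) changes $\omega$ arbitrarily and leaves $\no{A_i}_z$ fixed, so invariance means that the $f_i$ are constants. It remains to impose independence of the chart.

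Under $z=f(y)$ we have $X\to X\circ f+Q\log|f'|$, and the kernel in (\ref{normal}) changes by $-\log|(f(y)-f(y'))/(y-y')|$. For $f=y+ty^{n+1}$ with $n\ge0$, this change is $-\frac t2\sum_{i+j=n}y^iy'^j+{\rm c.c.}$ to first order. Hence $\delta A=tL_nA+\bar t\bar L_nA$, where
\begin{equation}
L_n=\sum_{k\ge1,\,l\ge0}k\,x_{kl}\frac{\del}{\del x_{k+n,l}}
+\frac Q2(n+1)\del_n-\frac14\sum_{\substack{i+j=n\\ i,j\ge0}}\del_i\del_j+L_n^M .
\label{Ln}
\end{equation}
The same expression at $n=-1$ is the total derivative $\del$. For $m,n\ge-1$ one has $[L_m,L_n]=(m-n)L_{m+n}$ and $[L_m,\bar L_n]=0$.

Since $\del_0=2\alpha$ on $\cA_\alpha$, the operator $L_0$ is $\alpha(Q-\alpha)$ plus the holomorphic weight in $P\otimes W$. For $n\ge1$ we have $L_n=\ell_n+L_n^W$, where $L_n^W$ acts on $W$ alone and
\begin{equation}
\ell_n=\sum_{k\ge1}k\,x_k\del_{k+n}+\Big(\frac{n+1}2Q-\alpha\Big)\del_n-\frac14\sum_{i=1}^{n-1}\del_i\del_{n-i}
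\label{elln}
\end{equation}
acts on $P$ alone.

We call $A$ \emph{primary} if $L_nA=\bar L_nA=0$ for all $n\ge1$. The group of finite jets of coordinate changes is connected. Therefore the generally covariant operators are exactly the primaries with $L_0=\bar L_0=1$. This is the familiar condition on vertex operators \cite{Pol}, except that the mixed derivatives of $X$ are kept.

\section{Calculation of the operators and their scaling dimensions}

Let $\ev:\cA_\alpha\to W$ be the map that sets $x_0$ and all $x_k,\bar x_k$ to zero. Classically this is evaluation in the holomorphic normal coordinate of $g$. In that coordinate $\nabla_z^{k-1}\nabla_{\bar z}^{l-1}R$ equals $-(8/Q)\,k!\,l!\,x_{kl}$ plus a polynomial in variables of lower order. So $W$ is the space of all polynomials in $R$ and its covariant derivatives, multiplied by arbitrary matter fields. The scalars are the elements with equal weights $(\delta,\delta)$. For example, a purely metric scalar with $2N$ derivatives has $\delta=N$.

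The question is whether every $w\in W$ survives the quantum terms in (\ref{elln}). Introduce
\begin{equation}
H=\sum_{n\ge1}n\,(x_n\ell_n+\bar x_n\bar\ell_n),\qquad
K=\sum_{n\ge1}n\,(x_nL_n^W+\bar x_n\bar L_n^W).
\end{equation}
The following is proved in Appendix A.

\begin{theorem}
Let $Q>0$ and ${\rm Re}\,\alpha<Q$. Then $H$ is invertible on the polynomials in $P$ without constant term. For every $w\in W$ there is exactly one primary $[w]\in\cA_\alpha$ with $\ev[w]=w$. It is given by the finite sum
\begin{equation}
[w]=\sum_{j\ge0}(-H^{-1}K)^j\,w\,e^{2\alpha x_0}.
\label{dress}
\end{equation}
\end{theorem}

For a scalar $w$ of weights $(\delta,\delta)$, the remaining condition $L_0=\bar L_0=1$ reads $\alpha(Q-\alpha)=1-\delta$. We take the root with a classical limit, which is the one allowed by Seiberg's bound \cite{Seiberg}:
\begin{equation}
\alpha(\delta)=\frac{\sqrt{25-c}-\sqrt{1-c+24\delta}}{\sqrt{24}} .
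\end{equation}
Its real part is at most $Q/2$, so Theorem 1 always applies. \emph{The generally covariant operators on this branch are therefore in one-to-one correspondence with the classical scalars.}

Let the cosmological term be the dressed primary of least weight $h_{\min}$. A constant shift of $\phi$ gives the scaling dimension $\Delta=1-\alpha(\delta)/\alpha(h_{\min})$ \cite{DDK}. Thus for every scalar $w$,
\begin{equation}
\Delta\big([w]\big)=\frac{\sqrt{1-c+24\delta}-\sqrt{1-c+24h_{\min}}}{\sqrt{25-c}-\sqrt{1-c+24h_{\min}}}.
\label{dim}
\end{equation}

The exponential dependence on $x_0$ was no restriction. If a monomial of weight $\delta$ is multiplied by an arbitrary function $u(x_0)$, then $L_0=1$ requires $\frac Q2u'-\frac14u''=(1-\delta)u$. For $1-c+24\delta\neq0$ the solutions are spanned by the two exponentials. In particular there is no logarithmic mixing.

The operator $[w]$ also has the right classical limit. Put $x_{kl}=Q\xi_{kl}$ and hold $Q\alpha$ and $M$ fixed. Then $H/Q$ is linear in $Q^{-2}$. At $Q=\infty$ it is a positive diagonal operator plus one that raises the polynomial degree, so it is still invertible. Hence (\ref{dress}) tends to the classical covariant expression whose value in the normal coordinate is $w$.

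We now give examples. Since $E$ is primary, $[E^n\Phi]=E^n\Phi\,e^{2\alpha X}$ for a matter primary $\Phi$. These are the operators of ref.~\cite{NTT}, and (\ref{dim}) reproduces their result.

For $\sqrt g\,R\triangle R$ we have $w=(256/Q^2)(E\,\del\bdel E-2E^3/Q)$ and $\delta=3$, so that $\alpha(Q-\alpha)=-2$. The relations $L_1\del E=2E$ and $\ell_1\del X=Q-\alpha$ show that
\[
[E\,\del\bdel E]=E\big(\del\bdel E+\alpha\,\del X\bdel E+\alpha\,\bdel X\del E+\alpha^2\del X\bdel X\,E\big)e^{2\alpha X}.
\]
Therefore
\begin{equation}
[\sqrt g\,R\triangle R]=\frac{256}{Q^2}\,
\no{Ee^{\alpha X}\,\del\bdel\big(Ee^{\alpha X}\big)-\Big(\alpha+\frac2Q\Big)E^3e^{2\alpha X}} .
\end{equation}
In pure gravity its dimension is $(\sqrt{73}-1)/4$.

With more derivatives, the dressing is no longer a change of exponent in the classical formula. For the operator corresponding to $|\nabla_z^2R|^2$ one finds $[\del^2E\,\bdel^2E]=Z\bar Z\,e^{2\alpha X}$, where $\delta=4$, $u=Q-\alpha$ and
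\begin{equation}
Z=\del^2E-\frac6u\,\del X\,\del E+\frac{6(1-2u^2)\,\del^2X+12(3u+Q)(\del X)^2}{u\,(4u^2+2Qu+1)}\,E .
\end{equation}
This can be checked using $L_1\del^2E=6\del E$ and $L_2\del^2E=6E$.

We turn to integrated operators. One might expect additional ones, whose integrands are invariant under (\ref{weyl}) only up to a total derivative. For $\alpha\ne0$ there are none. To see this, define the variational derivative $\cE$ by
\begin{equation}
\frac{d}{dt}\Big|_{t=0}\int O[\phi+tf]=\int f\,\cE(O).
\end{equation}
If $\int O$ is invariant, then $\cE(O)$ is a strictly invariant density. Taking $f=1$ gives $\int O=\frac1{2\alpha}\int\cE(O)$. So the space of integrated operators is the space of $(1,1)$ primaries modulo the kernel of $\cE$. We compute its dimension in Appendix B.

\begin{theorem}
For $\delta\ne1$, the number of linearly independent integrated covariant operators of momentum $\alpha(\delta)$ is the coefficient of $t^\delta\bar t^{\,\delta}$ in
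\begin{equation}
(1-t)(1-\bar t\,)\;{\rm Tr}_M\big(t^{L_0}\bar t^{\,\bar L_0}\big)\prod_{k,l\ge1}\frac1{1-t^k\bar t^{\,l}} .
\label{count}
\end{equation}
\end{theorem}

The excluded value $\delta=1$ is the marginal one, $\alpha=0$, which contains the Euler number. Table 1 lists the first cases for pure gravity.

\section{Comparison with the matrix model}

Consider the diagonal $(p,q)$ minimal model. A scalar in the family of $\Phi_{r,s}$ has $\delta=h_{r,s}+N$ with an integer $N\ge0$, and (\ref{dim}) becomes
\begin{equation}
\Delta=\frac{\kappa-1}{p+q-1},\qquad \kappa=\sqrt{(qr-ps)^2+4pqN}.
\end{equation}
The values found in ref.~\cite{NTT} thus exhaust the spectrum of covariant local operators, and (\ref{count}) supplies the multiplicities. The matrix model has only integer values of $\kappa$ \cite{DGZ}. The next result, also proved in Appendix B, accounts for the absence of the others.

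\begin{theorem}
Let $w$ be a scalar of weights $(\delta,\delta)$ in which every term contains the curvature or one of its covariant derivatives, and let $\alpha=\alpha(\delta)$. Then every term of $[w]$ contains $E$ or a derivative of $E$, and
\begin{equation}
[w]=E\,Y+\del\Theta+\bdel\Theta',
\label{red}
\end{equation}
where $Y,\Theta,\Theta'$ are primaries with $(L_0,\bar L_0)=(0,0),(0,1),(1,0)$.
\end{theorem}

We have $\delta S/\delta\phi=-\frac2\pi E$, and the kernel in (\ref{normal}) is harmonic at separated points. Hence these operators vanish in correlation functions away from other insertions. By (\ref{red}), their integrals are the normal-ordered variations of the action under $\delta\phi\propto Y$. Since $Y$ is a background independent scalar, this field redefinition respects general covariance at the quantum level. The operators are thus redundant in the sense of Wegner \cite{Wegner}. In pure gravity this applies to every operator except the area.

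With matter, a general scalar is the sum of one covered by Theorem 3 and a state $v\in M$. The operator $[v]$ lies in $P\otimes M\,e^{2\alpha x_0}$, and is a sum of products of left and right primaries of weight one. Multiplied by the ghost, each factor is a BRST cocycle.

We now use the theorem of ref.~\cite{LZ}: the relative BRST cohomology of the irreducible module of weight $h_{r,s}$, tensored with the Liouville Fock module of momentum $\alpha$, vanishes at this standard ghost number unless $h_{r,s}+\alpha(Q-\alpha)=1$. It follows that $[v]$ is BRST trivial when $N\ge1$.

We conclude that \emph{every covariant local operator with $N\ge1$ is the sum of a total derivative, a redundant operator and a BRST-trivial operator}. The operators with curvature exist and have the dimensions predicted in ref.~\cite{NTT}, but they are not a new series of physical perturbations. Nor do they represent the nontrivial BRST classes with the same dimensions. This supports the view of ref.~\cite{NTT} that equal dimensions should not be read as an identification.

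Redundant operators can still have contact terms. A term generated by $j\ge1$ insertions of the cosmological operator has $\kappa$ replaced by $\kappa-j(p+q-1)$. For a covariant operator with that momentum to exist, the square of this number must be an integer. As $\kappa^2$ is also an integer, $\kappa$ must be rational, and hence an integer. So the operators of irrational dimension have no covariant local operator to mix with, at any positive order in the cosmological constant.

\section{Extension to higher even dimensions}

Let $d\ge4$ be even. The conformal-mode theory \cite{AM,LO} has a Gaussian field $\phi$ whose kinetic operator is the conformally covariant operator of order $d$ \cite{GJMS}. We normalize the propagator to behave as minus the logarithm of the distance, and we again require invariance under (\ref{weyl}).

The background need no longer be conformally flat. Let $\cJ$ be the ideal of polynomials in the derivatives of $\hat g$ that vanish for all conformally flat metrics. It contains the components of the Weyl tensor. The normal ordering and the proof of the following theorem are given in Appendix C.

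\begin{theorem}
Let $Q>\sqrt{2d}$, and let $\alpha_m$ be the smaller root of $2\alpha(Q-\alpha)=d-m$. Let $w$ be any scalar polynomial in the Riemann tensor and its covariant derivatives, with $m$ derivatives of the metric. There is a normal-ordered scalar density $O_w$, linear in $w$, that is invariant under (\ref{weyl}) on every background and has the following properties.
\begin{enumerate}
\item It is $e^{2\alpha_m\phi}$ times a polynomial in $\phi$ and its derivatives.
\item If $w\in\cJ^k$, $k\geq 0$, then $O_w=\sqrt{\hat g}\,w(\hat g)\no{e^{2\alpha_m\phi}}$ up to terms with derivatives of $\phi$ and terms with coefficients in $\cJ^{k+1}$. Only the latter can contain powers of the undifferentiated $\phi$. In particular $w\mapsto O_w$ is injective.
\item On conformally flat backgrounds, $O_w=\no{\sqrt{g'}\,w(g')}$ with $g'=e^{2\phi/(Q-\alpha_m)}\hat g$.
\end{enumerate}
\end{theorem}

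In units of the volume, the scaling dimension is $1-\alpha_m/\alpha_0$, up to possible logarithms whose coefficients vanish on conformally flat backgrounds. For $d=4$, flat $\hat g$ and $w=R^n$, property 3 is Hamada's formula \cite{Hamada}.

\section{Summary and Discussion}

Every classical covariant scalar of two-dimensional gravity has the quantum counterpart (\ref{dress}), with the dimension (\ref{dim}). These operators exhaust the semiclassical branch, and their integrals are counted by (\ref{count}). For minimal matter, only the dressed primaries remain after redundant and BRST-trivial operators are removed. The existence statement holds in every even dimension.

The results are exact in $Q$ within the Gaussian formulation in which KPZ dimensions are defined. We worked directly in the physical dimension, and make no claim about minimal subtraction in $2+\epsilon$ dimensions. We have not computed the contact terms at integer $\kappa$, and the Euler number shows that they need not vanish. Redundancy is a statement about infinitesimal perturbations, so it does not conflict with the different behavior of $R^2$ gravity at large coupling \cite{KN,NTT2}. Finally, we have not determined whether the logarithms allowed by Theorem 4 actually occur.

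\appendix
\section{Proof of Theorem 1}

We use a standard criterion for a module to be coinduced, in a form that also serves in Appendix C.

\begin{lemma}
Let $\mathfrak n$ be a positively graded Lie algebra with finite-dimensional components. Let $P$ be a polynomial ring whose generators have the same degrees as a basis of $\mathfrak n$. Let $W$ be a graded space, bounded below, with finite-dimensional components. Suppose that $\mathfrak n$ acts on $P\otimes W$, an element of degree $n$ lowering the degree by $n$. Let $\ev$ set the generators of $P$ to zero. If $\ev$ is injective on the $\mathfrak n$-invariants, then it maps them onto $W$.
\end{lemma}

\noindent\emph{Proof.}
Let $U$ be the enveloping algebra of $\mathfrak n$, and define
\[
\iota:(P\otimes W)_m\to\bigoplus_j{\rm Hom}(U_j,W_{m-j}),\qquad \iota(\Psi)(u)=\ev(u\Psi).
\]
Suppose $\Psi\ne0$ and $\iota(\Psi)=0$. Choose a homogeneous $u$ of maximal degree with $u\Psi\ne0$. Then $u\Psi$ is a nonzero invariant killed by $\ev$, a contradiction. So $\iota$ is injective. By the Poincar\'e--Birkhoff--Witt theorem $\dim U_j=\dim P_j$, so $\iota$ is bijective.

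Given $w\in W_m$, take $\Psi$ such that $\iota(\Psi)$ sends $1$ to $w$ and vanishes on $U_j$ for $j>0$. For homogeneous $L\in\mathfrak n$ we get $\iota(L\Psi)(u)=\iota(\Psi)(uL)=0$. Hence $L\Psi=0$, and $\ev\Psi=w$. \hfill$\Box$

\medskip
Take $\mathfrak n$ to be the span of $L_n,\bar L_n$ with $n\ge1$, and grade $P$ and $W$ by the sum of the two weights.

We first show that $H$ is invertible. Its holomorphic part is a collective-field Calogero--Sutherland Hamiltonian of the type used in ref.~\cite{AMOS}. By (\ref{elln}) it equals $B-B'+D$, where
\begin{gather*}
B=\sum_{n,k\ge1}nk\,x_nx_k\del_{n+k},\qquad
B'=\frac14\sum_{n,k\ge1}(n+k)\,x_{n+k}\del_n\del_k,\\
D=\sum_{n\ge1}n\Big(\frac{n+1}2Q-\alpha\Big)x_n\del_n .
\end{gather*}
Give $P$ the Fock scalar product in which monomials are orthogonal and $\|x_k^j\|^2=\|\bar x_k^j\|^2=j!/(4k)^j$. Then $(kx_k)^\dagger=\frac14\del_k$, so $B'=B^\dagger$. The cubic terms are therefore anti-Hermitian, and
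\begin{equation}
{\rm Re}\,\langle F,HF\rangle={\rm Re}\,\langle F,(D+\bar D)F\rangle\ge j\,(Q-{\rm Re}\,\alpha)\,\|F\|^2,\qquad F\in P_j .
\end{equation}
Since $H$ preserves the finite-dimensional space $P_j$, it is invertible there for $j\ge1$. In particular $P$ has no nonconstant singular vector. That consequence is also contained in the known structure of Fock modules \cite{FF}.

Now let $\Psi=\sum_j\Psi_j$ be primary, with $\Psi_j\in P_j\otimes W$. Then $(H+K)\Psi=0$. The operator $K$ strictly raises the degree in $P$, so this equation can be written as
\[
\Psi=\Psi_0-H^{-1}K\Psi .
\]
Iteration terminates because $K$ lowers the degree in $W$, and it gives (\ref{dress}). Thus a primary is determined by $\ev\Psi$, and Lemma 1 shows that one exists for every $w$. \hfill$\Box$

\medskip
The proof used only the grading of $W$ and the action of $\mathfrak n$ on it. Theorem 1 therefore holds for any other such module in place of $W$.

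\section{Proofs of Theorems 2 and 3}

We first show that integration by parts can be done covariantly. Let $f$ be an external classical field of weights $(\lambda,\lambda)$. Let $J_m$ be the span of $\del^k\bdel^lf$ with $k+l\le m$. The $L_n,\bar L_n$ with $n\ge1$ map $J_m$ into $J_{m-1}$. In this appendix the weights of a primary are its eigenvalues of $(L_0,\bar L_0)$.

If $\Theta$ is a $(0,1)$ primary, then $\del\Theta$ is a $(1,1)$ primary, because $L_n\del\Theta=(n+1)L_{n-1}\Theta=0$ for $n\ge1$. The same holds with the two chiralities exchanged.

\begin{lemma}
Every $(1,1)$ primary $T\in\cA_\alpha\otimes J_m$ has the form $T=Yf+\del\Theta+\bdel\Theta'$. Here $Y\in\cA_\alpha$ is a $(1-\lambda,1-\lambda)$ primary, and $\Theta,\Theta'$ are $(0,1)$ and $(1,0)$ primaries linear in $f$.
\end{lemma}

\noindent\emph{Proof.}
Write $T=\sum T_{kl}\,\del^k\bdel^lf$. Reducing modulo $J_{m-1}$ shows that the top coefficients, those with $k+l=m$, are primary. This settles $m=0$.

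For a top coefficient with $k\ge1$, apply Theorem 1 to $W\otimes J_{m-1}$ and put
\[
\Theta_{kl}=[\,\ev(T_{kl})\,\del^{k-1}\bdel^lf\,].
\]
This is a $(0,1)$ primary. Its own top coefficients are primary, hence determined by their images under $\ev$. So its part of order $m-1$ is $T_{kl}\,\del^{k-1}\bdel^lf$. Subtracting $\del\Theta_{kl}$ from $T$ removes the chosen top term and changes no other. The term with $k=0$ is removed in the same way using $\bdel$. Induction on $m$ completes the proof. \hfill$\Box$

\medskip\noindent\emph{Proof of Theorem 3.}
Take $\lambda=1$. By hypothesis, $w$ is obtained by substituting $f=E$ in some $w'\in W\otimes J_m$ of the same weights. This substitution commutes with $\del$ and $\bdel$. It also commutes with all $L_n,\bar L_n$, because $E$ transforms as a $(1,1)$ tensor and the second-order terms of (\ref{Ln}) involve no mixed derivatives of $X$. By uniqueness it sends $[w']$ to $[w]$, which proves the first assertion. Lemma 2 applied to $[w']$ gives (\ref{red}). \hfill$\Box$

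\medskip\noindent\emph{Proof of Theorem 2.}
Here $\alpha=\alpha(\delta)\ne0$. Let $V^{a,b}$ be the space of $(a,b)$ primaries in $\cA_\alpha$. We claim that
\begin{equation}
0\to V^{0,0}\to V^{0,1}\oplus V^{1,0}\to V^{1,1}\to V^{1,1}/\ker\cE\to0
\label{exact}
\end{equation}
is exact, where the maps are $C\mapsto(\bdel C,-\del C)$ and $(\Theta,\Theta')\mapsto\del\Theta+\bdel\Theta'$. It is a complex because $\cE$ kills total derivatives.

Let $A\in V^{1,1}$ satisfy $\cE(A)=0$. Its linearization $T=\frac d{dt}A[\phi+tf]|_{t=0}$ is a $(1,1)$ primary with $\lambda=0$. In Lemma 2 we must have $Y=\cE(A)=0$. Setting $f=1$ commutes with the $L_n,\bar L_n$ and gives $2\alpha A=\del\Theta+\bdel\Theta'$. This proves exactness at $V^{1,1}$.

Next, grade $\cA_\alpha$ by the polynomial degree in the $x_{kl}$ other than $x_0$. Up to terms that preserve this degree, $\del$ and $\bdel$ are multiplication by $2\alpha x_1$ and $2\alpha\bar x_1$. So both are injective, which proves exactness at $V^{0,0}$.

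Suppose finally that $\del\Theta+\bdel\Theta'=0$. The parts of highest degree obey $x_1\Theta_{\rm top}+\bar x_1\Theta'_{\rm top}=0$, so they equal $(2\alpha\bar x_1C_1,-2\alpha x_1C_1)$ for some $C_1$. Subtracting $(\bdel C_1,-\del C_1)$ lowers the degree. By induction, $(\Theta,\Theta')=(\bdel C,-\del C)$ for some $C\in\cA_\alpha$. For $n\ge0$ we have $\bdel L_nC=L_n\Theta=0$ and $\del\bar L_nC=-\bar L_n\Theta'=0$. Injectivity then gives $C\in V^{0,0}$.

Let $d(a,b)$ be the dimension of the weight $(a,b)$ subspace of $W$. Theorem 1 gives $\dim V^{a,b}=d(\delta-1+a,\delta-1+b)$. By (\ref{exact}), the required number is
\[
d(\delta,\delta)-d(\delta-1,\delta)-d(\delta,\delta-1)+d(\delta-1,\delta-1),
\]
which is the stated coefficient of (\ref{count}). \hfill$\Box$

\section{Proof of Theorem 4}

\emph{Normal ordering.}
As in ref.~\cite{HW}, we subtract a locally constructed kernel. The propagator $G$ is the kernel of a parametrix of an elliptic differential operator of order $d$. The symbol calculus \cite{Taylor} gives, for any $r$,
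\begin{equation}
G(y,\exp_y\eta)=\sum_{j=0}^r\big(u_j(y,\eta)+v_j(y,\eta)\log|\eta|\big)+(\text{a $C^r$ function}).
\label{param}
\end{equation}
Here $u_j$ and $v_j$ are homogeneous of degree $j$ in $\eta$, and $v_j$ is a polynomial in $\eta$. Their coefficients are polynomials in the derivatives of $\hat g$ at $y$, with $j$ derivatives in total. The only ambiguity is a polynomial added to $u_j$. We fix it by making $u_j$ orthogonal on the unit sphere to the homogeneous polynomials of degree $j$. Take $r\ge m$, and let $\Gamma_0$ be the sum in (\ref{param}), symmetrized in the two points.

The kinetic operator times $\sqrt{\hat g}$ is Weyl invariant. So the kernels $\Gamma_0$ of $\hat g$ and of $e^{2\sigma}\hat g$ differ by a $C^r$ function. Expanding both in one chart shows that its Taylor coefficients of order $j\le r$ are polynomials in $\sigma$ and the derivatives of $\sigma$ and $\hat g$, with $j$ derivatives in total.

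For $\hat g=e^{2\omega}dy^2$, the kernel
\[
\Gamma_1=-\log|y-y'|-\tfrac12\big(\omega(y)+\omega(y')\big)
\]
also differs from $G$ by a smooth function. It is invariant under M\"obius changes of $y$, which by Liouville's theorem are the only changes of conformally flat coordinates. In a M\"obius frame with $\omega=\del\omega=0$ at the point, the higher derivatives of $\omega$ are polynomials in the Schouten tensor and its covariant derivatives. Hence so are the covariant Taylor coefficients of $\Gamma_1-\Gamma_0$.

For arbitrary $\hat g$, add to $\Gamma_0$ the Taylor polynomial given by these same tensors, symmetrize, and call the result $\Gamma$. We define normal ordering by (\ref{normal}), with $-\Gamma$ in place of the logarithm. By construction, the infinitesimal Weyl variation is
\begin{equation}
\delta_\sigma\Gamma=-\tfrac12\big(\sigma(y)+\sigma(y')\big)+(\text{terms with Taylor coefficients in }\cJ)
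\label{dGamma}
\end{equation}
up to order $r$.

\medskip\noindent\emph{Transformations with $\sigma(0)=0$.}
Use coordinates with $\hat g_{\mu\nu}(0)=\delta_{\mu\nu}$, and write $\phi=\sum_Ix_Iy^I$. Let $P=\mathbb C[x_I:|I|\ge1]$, and let $W$ now be the polynomial ring in the derivatives of $\hat g$ at $0$. Grade both by the number of derivatives.

By (\ref{dGamma}), the transformation (\ref{weyl}) with $\sigma=y^I$, $|I|\ge1$, acts on $P\otimes W\,e^{2\alpha x_0}$ by
\begin{equation}
\delta_I=\delta_I^W-(Q-\alpha)\frac{\del}{\del x_I}+N_I .
\end{equation}
Here $\delta_I^W$ is the classical variation of $\hat g$, which preserves each $\cJ^k$. The term $N_I$ is a differential operator in the $x$'s with coefficients in $\cJ$. The $\delta_I$ commute, since Weyl transformations do, and they lower the degree by $|I|$.

Let $\alpha\ne Q$. Suppose that $\Psi\in P\otimes\cJ^k$ is invariant and $\ev\Psi\in\cJ^{k+1}$. Modulo $\cJ^{k+1}$ the $N_I$ drop out. The component of $\Psi$ of lowest polynomial degree in the $x_I$ is then killed by all $\del/\del x_I$. It has no constant term, so it vanishes. Therefore
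\begin{equation}
\Psi\in P\otimes\cJ^{k+1}.
\label{step}
\end{equation}

The ideal $\cJ$ is graded and contains no nonzero constant, so $\cJ^k$ starts in degree at least $k$. Iterating (\ref{step}) shows that $\ev$ is injective on invariants. Lemma 1 now gives a unique invariant $[w]_\alpha$ with $\ev[w]_\alpha=w$. It has the following properties.
\begin{itemize}
\item It is holomorphic in $\alpha\ne Q$, because the matrix $\iota$ is polynomial in $\alpha$ and invertible there.
\item Its coefficients lie in $\cJ^k$ if $w$ does, by (\ref{step}).
\item It is a scalar if $w$ is. Indeed, coordinate changes that fix $0$ and $\hat g_{\mu\nu}(0)$ map invariants to invariants and commute with $\ev$, so uniqueness applies.
\end{itemize}

\noindent\emph{Constant transformations.}
On $\sqrt{\hat g}$ times a scalar with $m$ derivatives, $\sigma=1$ acts as $\lambda(\alpha)+N_0$. Here $\lambda(\alpha)=d-m-2\alpha(Q-\alpha)$, and $N_0$ has coefficients in $\cJ$. So $N_0$ is nilpotent at fixed $m$. Since all Weyl transformations commute, $N_0$ preserves the scalars killed by the $\delta_I$. Define
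\begin{equation}
O_w=\sqrt{\hat g}\;\mathop{\rm Res}_{\alpha=\alpha_m}\;\lambda'(\alpha)\sum_{j\ge0}\frac{\no{(-N_0)^j[w]_\alpha}}{\lambda(\alpha)^{j+1}} .
\end{equation}
Every term is killed by the $\delta_I$. Under the constant transformation the sum telescopes to $\lambda'(\alpha)\no{[w]_\alpha}$, which has no residue. Hence $O_w$ is invariant under (\ref{weyl}).

The zero of $\lambda$ at $\alpha_m$ is simple, so the term $j=0$ contributes $[w]_{\alpha_m}$. If $w\in\cJ^k$, the other terms have coefficients in $\cJ^{k+1}$. They contain finitely many $\alpha$-derivatives of $e^{2\alpha x_0}$, which produce the powers of $\phi$. This proves properties 1 and 2.

Finally, $\sqrt{g'}\,w(g')/\sqrt{\hat g}$ has momentum $\alpha_m$, is killed by $\delta_I^W-(Q-\alpha_m)\del/\del x_I$, and has image $w$ under $\ev$. The argument for (\ref{step}) with $k=0$ shows that it agrees with $[w]_{\alpha_m}$ modulo $\cJ$. This is property 3. \hfill$\Box$

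\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c|l|}
\hline
$N$ & scaling dimension & local & integrated & integrands\\
\hline
0 & 0 & 1 & 1 & $1$\\
1 & 1 & 1 & topological & $R$\\
2 & $3/2$ & 2 & 1 & $R^2$\\
3 & $(\sqrt{73}-1)/4$ & 4 & 2 & $R^3,\ R\triangle R$\\
4 & $(\sqrt{97}-1)/4$ & 9 & 3 & $R^4,\ \dots$\\
5 & $5/2$ & 20 & 5 & $R^5,\ \dots$\\
6 & $(\sqrt{145}-1)/4$ & 45 & 9 & $R^6,\ \dots$\\
\hline
\end{tabular}
\caption{Numbers of covariant operators with $2N$ derivatives in pure gravity. The local count is $d(N,N)$, the number of partitions of $(N,N)$ into pairs of positive integers. The integrated count uses $d(N,N-1)=1,2,5,12,28$ for $N=2,\dots,6$. Ref.~\cite{NTT} treats one operator in each row.}
\end{table}

\end{document}
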